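\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\hc}{\tfrac12 Q}
\newcommand{\ent}{\mathcal{E}}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Distance cospectral mates]{Distance cospectral mates of \\ Hamming and Johnson graphs}
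\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distance matrices of Hamming graphs and Johnson graphs have constant row sums and just two distinct nonzero eigenvalues.  Hayat and Khan asked whether every graph with the distance spectrum of a Hamming graph must also have constant row sums.

The answer is no.  It fails for $H(q-2,q)$ whenever $q \geq 10^6$ is divisible by $4$, and the analogous statement fails for the Johnson graph $J(49,21)$.  We also show that infinitely many Johnson graphs $J(n,k)$ with $(n-2k)^2=n$ are not determined by their distance spectra, and that, for large $n$, no Johnson graph with $(n-2k)^2 \neq n$ has a distance cospectral mate with constant row sums.
\end{abstract}

\maketitle

\section{Introduction}

In 1971, Graham and Pollak \cite{GP} used the eigenvalues of the distance matrix of a graph to study an addressing problem in communication networks.  Since then, much work has gone into deciding what these eigenvalues, the \emph{distance spectrum}, reveal about the graph; see the survey \cite{HR}.  Two nonisomorphic graphs with the same distance spectrum will be called \emph{mates}.

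A row sum of the distance matrix is called a \emph{transmission}, and a graph is \emph{transmission-regular} if all of its transmissions are equal.  Every distance-regular graph is transmission-regular.  The adjacency spectrum detects whether a graph is regular, but it was shown very recently that the distance spectrum does not always detect transmission-regularity \cite{TR}.

The Hamming graphs $H(d,q)$ and the Johnson graphs $J(n,k)$ have especially simple distance spectra: one positive eigenvalue, one repeated negative eigenvalue, and zero \cite{Aal, AP}.  Koolen, Hayat, and Iqbal \cite{KHI} proved that the cube $H(d,2)$ has no mates, and their proof uses the fact that a mate would have to be transmission-regular.  They asked about $H(d,q)$ for other $q \neq 4$.  Hayat and Khan \cite{HK} constructed mates of $H(d,q)$ for even $q \geq 6$ and $d \geq q(q-2)/2$, as well as new mates for $q=4$.  All of these are transmission-regular, which led them to the following question \cite[Proposition~2.3 and Section~7]{HK}: \emph{Is every mate of a Hamming graph transmission-regular?}  O \cite{O} had found graphs with spectra of the same shape that are not transmission-regular, but their spectra are not those of Hamming or Johnson graphs.

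Less is known about Johnson graphs.  The three Chang graphs are mates of $J(8,2)$, because they are strongly regular with the same parameters.  We know of no earlier mate of any $J(n,k)$ with $3 \leq k \leq n/2$.

This paper has two main results.  Theorem~\ref{thm:irregular} answers the question of Hayat and Khan in the negative, for infinitely many Hamming graphs.  To our knowledge, it gives the first distance-regular graphs having mates that are not transmission-regular.  The mates occur in dimension $d=q-2$, far below the range of \cite{HK}.  Theorem~\ref{thm:Johnson} determines, for large $n$ and outside a very sparse set of undecided cases, which Johnson graphs have a transmission-regular mate.

The argument runs as follows.  Our graphs are sets of points on a sphere, placed so that graph distance is half the squared Euclidean distance.  The distance spectrum of such a graph depends only on the number of points and on their first and second moments.  We therefore begin with moments that give the desired spectrum.  Some choices have a nonzero first moment, and these destroy transmission-regularity.

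Prescribing moments imposes linear conditions on a multiplicity function.  (Multiplicity functions serve the same purpose in the construction of linear codes with prescribed weights; see, e.g., \cite{Wood}.)  A graph cannot repeat a vertex, however, and it must have exactly the right number of vertices.  The main tool for Hamming graphs, Proposition~\ref{prop:realize}, turns any positive multiplicity function into an actual graph at a small cost in extra coordinates.  For Johnson graphs, we build isometric orthogonal arrays of prescribed size in a halved cube.  The converse for Johnson graphs comes from root lattices and a count of vertices.

\section{Preliminaries}  \label{sec:prelim}

All graphs are finite and connected.  A nonempty set $Y$ of vertices of a graph is \emph{isometric} if any two of its points are joined by a shortest path of the whole graph that stays in $Y$.  By induction on distance, $Y$ is isometric provided that
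\begin{equation}  \label{eqn:step}
\parbox{0.8\textwidth}{whenever $x,y \in Y$ are at distance at least $2$, one of them has a neighbor in $Y$ that is closer to the other.}
\end{equation}
Products of graphs are Cartesian products.  Products of isometric sets are isometric.

\begin{defn}
A \emph{spherical graph} of radius $R>0$ is a finite set $X \subset \R^m$ of vectors of length $R$, with $x$ adjacent to $y$ when $\size{x-y}^2=2$, whose graph distance satisfies
\[  d(x,y) = \tfrac12 \size{x-y}^2 = R^2 - \ip{x}{y} . \]
A subset $Y \subseteq X$ is \emph{balanced with variance $\sigma$} if
\[  \sum_{y \in Y} y = 0 , \qquad \sum_{y \in Y} y y\T = \sigma \size{Y} I . \]
\end{defn}

Products and isometric subsets of spherical graphs are spherical graphs.  For a fixed $\sigma$, balanced sets are closed under products, disjoint unions, and removal of a balanced subset.

\begin{ex}  \label{ex:basic}
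We will use the following spherical graphs.
\begin{itemize}
\item  The edge $K_2 = \{ \pm 1/\sqrt{2} \} \subset \R$.
\item  The cocktail party graph $\CP(q) = \{ \pm e_1, \ldots, \pm e_q \} \subset \R^q$, $q \geq 2$.  It is balanced with variance $1/q$.
\item  The halved cube $\hc_r$, whose vertices are the words $x \in \F_2^r$ of even weight, placed at $\frac12((-1)^{x_1}, \ldots, (-1)^{x_r})$.  A subset is balanced exactly when it is an orthogonal array of strength $2$, and then the variance is $1/4$.
\item  The Johnson graph $J(n,k)$, whose vertices are the $0/1$ vectors of length $n$ and weight $k$, translated by $-(k/n,\ldots,k/n)$ into the hyperplane of sum zero.  Here $m=n-1$.  By symmetry it is balanced, with variance
\begin{equation}  \label{eqn:sigmaJ}
\sigma = \frac{k(n-k)}{n(n-1)} .
\end{equation}
Note that $\sigma=1/4$ if and only if $(n-2k)^2=n$.
\item  The Hamming graph $H(d,q) = J(q,1)^d$.  Here $m=d(q-1)$, and the variance is $1/q$.
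\end{itemize}
\end{ex}

The next lemma applies to balanced graphs by taking $w=0$.  For balanced subsets of halved cubes, compare \cite[Lemma~5.1]{HK}.

\begin{lem}  \label{lem:spectrum}
Let $X \subset \R^m$ be a spherical graph of radius $R$ with $N$ vertices.  Let $\sigma>0$ and $\lambda = \sqrt{1+\sigma/R^2}$.  Suppose there is $w \in \R^m$ such that
\begin{equation}  \label{eqn:moments}
\frac1N \sum_{y \in X} y = \lambda w , \qquad \frac1N \sum_{y \in X} y y\T = \sigma I + w w\T .
\end{equation}
Then the nonzero distance eigenvalues of $X$ are $m \sigma N$, once, and $-\sigma N$, with multiplicity $m$.  The transmission of $y$ is $N(R^2 - \lambda \ip{y}{w})$.
\end{lem}

\begin{proof}
Let $Z$ be the matrix with rows $(1, y\T)$, $y \in X$, and let $\Lambda = \diag(R^2, -1, \ldots, -1)$.  The distance matrix is $Z \Lambda Z\T$, which has the same nonzero eigenvalues as $\Lambda Z\T Z$.  Put $v=(\lambda, w\T)\T$.  Then \eqref{eqn:moments} says that $Z\T Z = N(-\sigma \Lambda^{-1} + v v\T)$, so
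\[  \Lambda Z\T Z = N(-\sigma I + \Lambda v v\T) . \]
This matrix has size $m+1$, and at least $m$ of its eigenvalues equal $-\sigma N$.  A distance matrix has trace zero, so the remaining eigenvalue is $m \sigma N$.  The formula for the transmission follows by summing $R^2 - \ip{y}{y'}$ over $y' \in X$.
\end{proof}

Logarithms are natural unless a base is shown.  Write $\ent(p) = -p \log p - (1-p) \log(1-p)$.  For $0<k<n$, $p=k/n$, and $\tau = k(n-k)/n$, Robbins's form of Stirling's formula \cite{Rob} gives
\begin{equation}  \label{eqn:Stirling}
e^{-1/(12\tau)} \frac{e^{n \ent(p)}}{\sqrt{2 \pi \tau}} < \binom{n}{k} < \frac{e^{n \ent(p)}}{\sqrt{2 \pi \tau}} .
\end{equation}

We can now state the main results precisely.

\begin{thm}  \label{thm:irregular}
Each of the following graphs has a mate that is not transmission-regular:
\begin{itemize}
\item  the Hamming graph $H(q-2,q)$, for every $q \geq 10^6$ divisible by $4$;
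\item  the Johnson graph $J(49,21)$.
\end{itemize}
\end{thm}

\begin{thm}  \label{thm:Johnson}
Let $2 \leq k \leq n/2$.
\begin{enumerate}
\item[(a)]  If $(n-2k)^2=n$, $n \geq 36$, and $8$ divides $\binom{n}{k}$, then $J(n,k)$ has a mate that is transmission-regular but not distance-regular.
\item[(b)]  There is an absolute constant $n_0$ such that, if $n \geq n_0$ and $(n-2k)^2 \neq n$, then $J(n,k)$ has no transmission-regular mate.
\end{enumerate}
\end{thm}

The pairs with $(n-2k)^2=n$ are $(n,k) = (m^2, \binom{m}{2})$.  The divisibility condition in (a) holds for all but $O(\log x)$ of the integers $m \leq x$; see Example~\ref{ex:sparse}.

\section{Building graphs from multiplicity functions}  \label{sec:mult}

In this section we work in products of complete graphs.  Vertices are words, and distance is Hamming distance.  Write $Q_j = K_2^j$.  A set of words, or a multiplicity function on words, is \emph{uniform} in a coordinate if all letters occur equally often there.

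For $j \geq 2$, the words $1^i 0^{j-i}$ and $0^i 1^{j-i}$ form an isometric cycle $C_{2j} \subseteq Q_j$.  It is closed under complementation, and hence uniform in every coordinate.

Suppose that $c$ divides $q$ and $q/c \geq 2$.  Divide the $q$ coordinate axes of $\R^q$ into $c$ classes of equal size.  Sending $\pm e_i$ to the class of its axis defines a map $\CP(q) \to K_c$.  The case $c=2$ of the following lemma is essentially \cite[Lemma~3.1 and Proposition~3.2]{HK}.

\begin{lem}  \label{lem:blowup}
Let $V$ be an isometric subset of $Q_b \times K_{c_1} \times \cdots \times K_{c_n}$, where $b \geq 0$, each $c_i$ divides $q$, and $q/c_i \geq 2$.  Its preimage $\widetilde{V}$ in $Q_b \times \CP(q)^n$ is isometric and has $\size{V} \prod_i (2q/c_i)$ elements.

Write the points of $\widetilde{V}$ as $(x,y) \in \R^b \times \R^{qn}$.  If $V$ is uniform in its last $n$ coordinates, then, summing over $\widetilde{V}$,
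\[  \sum y = 0, \qquad \sum x y\T = 0, \qquad \sum y y\T = \frac{\size{\widetilde{V}}}{q} I . \]
\end{lem}

\begin{proof}
The count is clear.  Given two points of $\widetilde{V}$, follow a shortest path in $V$ between their images.  Each time the path changes a coordinate, replace that entry of the first point by the entry of the second.  This is a single step, because vectors on different axes are adjacent.  The remaining entries lie in matching classes.  Each class spans an isometric copy of $\CP(q/c_i)$, so the path can be completed inside one fiber.  Every coordinate has moved along a shortest path.

The set $\widetilde{V}$ is invariant under negating any one $\CP(q)$ factor.  This makes the first moments of $y$ vanish, as well as all second moments that mix that factor with another.  Within a factor, only one coordinate is nonzero at a time, and uniformity implies that all $q$ axes are used equally often.
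\end{proof}

The following proposition realizes multiplicities as the sizes of fibers.  What matters is that the number of added coordinates, and the logarithm of the scale factor, are bounded by a polynomial in $h$ and $t$.

\begin{prop}  \label{prop:realize}
Let $B$ be an isometric subset of a graph $X$, and let $\eta \colon B \to \{1, 2, \ldots, 2^\kappa\}$ be any function.  Let $h,t,s$ be positive integers with
\[  \size{B} < 2^h, \qquad 2h \leq 2^t, \qquad 2h + t(h-1) \leq s \leq th - 1 - \kappa , \]
and set $a = 2ht$.  Then there are sets $Y_x \subseteq Q_{4a}$, $x \in B$, closed under complementation, such that
\begin{itemize}
\item  $\size{Y_x} = \eta(x) \, 2^{s+3a}$, and
\item  $\bigcup_{x \in B} \{x\} \times Y_x$ is isometric in $X \times Q_{4a}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $y \in Q_{4a} = (Q_4)^a$ as $(y_1, \ldots, y_a)$, and define $\supp y = \{ i \colon y_i \notin C_8 \}$.  The cycle $C_8$ is exactly half of $Q_4$.  Thus the words with any given support form a set of size $8^a$ that is closed under complementation.  By a \emph{complex} we mean a nonempty family $\Delta$ of subsets of $\{1, \ldots, a\}$ that is closed under taking subsets.  Put $Y(\Delta) = \{ y \colon \supp y \in \Delta \}$.

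Given $y$ and $y'$, define $z$ by $z_i = y_i$ if $y_i \in C_8$, and $z_i = y'_i$ otherwise.  Then $z$ lies on a shortest path from $y$ to $y'$, and $\supp z = \supp y \cap \supp y'$.  Going from $y$ to $z$ changes only entries indexed by $\supp y$.  Going from $y'$ to $z$, any entry that starts in $C_8$ also ends there, and it can move within $C_8$.  Consequently, if $y \in Y(\Delta)$ and $y' \in Y(\Delta')$, there is a shortest path that runs in $Y(\Delta)$ from $y$ to a point $z \in Y(\Delta \cap \Delta')$, and then in $Y(\Delta')$ to $y'$.

Next we choose the complexes.  Divide $\{1, \ldots, a\}$ into $2h$ groups of size $t$.  Let $\Delta_*$ be the complex of sets that meet fewer than $h$ groups, so that $\size{\Delta_*} \leq 2^{2h+t(h-1)} \leq 2^s$.  For a collection $\mathcal{I}$ of $h$ groups, list the sets that meet exactly the groups in $\mathcal{I}$, in order of increasing size.  The length of this list is
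\[  (2^t-1)^h \geq 2^{th}(1 - h 2^{-t}) \geq 2^{th-1} \geq 2^{\kappa+s} . \]
Adding initial segments of such lists to $\Delta_*$ always produces a complex.

Because $\binom{2h}{h} \geq 2^h > \size{B}$, we may choose distinct collections $\mathcal{I}_0$ and $\mathcal{I}_x$, $x \in B$.  Use the list for $\mathcal{I}_0$ to enlarge $\Delta_*$ to a complex $\Delta_0$ of size $2^s$.  Use the list for $\mathcal{I}_x$ to enlarge $\Delta_0$ to a complex $\Delta_x$ of size $\eta(x) 2^s$.  The sets $Y_x = Y(\Delta_x)$ have the required sizes, and each is isometric.

For $x \neq x'$, we have $\Delta_x \cap \Delta_{x'} = \Delta_0$.  To join $(x,y)$ to $(x',y')$, first move to $(x,z)$, with $z \in Y(\Delta_0)$ as above.  As $z$ belongs to every fiber, we can follow a shortest path in $B$ to $(x',z)$.  Finish by moving to $(x',y')$.
\end{proof}

\section{Unimodal words}

We will apply Proposition~\ref{prop:realize} to a very small isometric subset of $K_4^r$.  Label the vertices of $K_4$ by $0,1,2,3$.  Let $M_r \subseteq K_4^r$ be the set of \emph{unimodal} words, i.e., those that weakly increase and then weakly decrease.

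\begin{lem}  \label{lem:unimodal}
The set $M_r$ is isometric, and $\size{M_r} \leq (r+1)^6$.  If $2^u \geq 8 \size{M_r}$, then there is a function $\mu$ from $M_r$ to the positive integers that has sum $2^u$ and is uniform in every coordinate.
\end{lem}

\begin{proof}
The unimodal words are the images of the weakly increasing words over $\{0, 1, \ldots, 6\}$ under the folding map $v \mapsto 3 - \size{v-3}$.  This gives the bound on $\size{M_r}$.

Take two weakly increasing words.  Each can be changed into their coordinatewise minimum by lowering its letters one at a time, from left to right, and all intermediate words are weakly increasing.  Together these changes give a path between the two words in which each coordinate changes at most once.  Folding the path, and deleting repetitions, gives a shortest path in $M_r$.

Now let $x \in M_r$, and let $v_0, v_1, \ldots, v_p$ be the letters of its successive runs.  If the run of $v_{l-1}$ ends at position $i$, let $x^{(l)}$ be the word consisting of $i$ copies of $v_l$ followed by $r-i$ copies of $v_{l-1}$.  This word is unimodal.  At any position in the run of $v_j$, the words $x^{(1)}, \ldots, x^{(j)}$ have letters $v_0, \ldots, v_{j-1}$, and the words $x^{(j+1)}, \ldots, x^{(p)}$ have letters $v_{j+1}, \ldots, v_p$.  Hence, in every position, the words $x, x^{(1)}, \ldots, x^{(p)}$ together display the multiset $\{v_0, \ldots, v_p\}$.

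By unimodality, no letter occurs more than twice in this multiset.  Adding constant words, we obtain a uniform multiset of eight words of $M_r$ that contains $x$.  Let $\mu$ be the sum of these multisets over all $x \in M_r$, together with $(2^u - 8\size{M_r})/4$ copies of each constant word.
\end{proof}

\section{Balanced subgraphs of halved cubes}  \label{sec:halved}

In this section we construct balanced isometric subsets of $\hc_r$ with control of their size.  We combine two devices.  Prescribing parities on blocks of coordinates is used in \cite[Section~5]{HK}, and deleting a code from a halved cube is used in \cite[Section~4]{Three}.

Assume that $r \geq 35$ and that either $r \equiv 3 \bmod 4$ or $r \equiv 0 \bmod 8$.  Divide the coordinates into $c = \lceil r/4 \rceil$ \emph{blocks}.  All blocks have size $4$, except for one of size $3$ when $r$ is odd.  Put $L = 2^{r-c}$.  Since $r-c \geq (3r-1)/4$, we have
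\begin{equation}  \label{eqn:Lbig}
9r^3 \leq L/16 .
\end{equation}

The \emph{pattern} of $x \in \hc_r$ is the set of blocks on which $x$ has odd weight.  For a set $u$ consisting of an even number of blocks, let $\Cell(u)$ be the set of the $L$ words with pattern $u$.  Up to changes of sign, a cell is a product of copies of $\hc_4$ and at most one $\hc_3$, so it is balanced and isometric.

The graph $\hc_4$ is congruent to $\CP(4)$.  For $2 \leq j \leq 6$, apply Lemma~\ref{lem:blowup} to $C_{2j}$, with $q=4$, on $j$ of the blocks of size $4$.  Leaving the other blocks unrestricted, we get a balanced isometric set $T_j(u) \subseteq \Cell(u)$ of size $(j/2^{j-1}) L$.

List the patterns in order of increasing size: $u_0 = \emptyset, u_1, u_2, \ldots$.  For $1 + \binom{c}{2} \leq g < 2^{c-1}$, define
\begin{equation}  \label{eqn:Sgj}
S(g,j) = \Cell(u_0) \cup \cdots \cup \Cell(u_{g-1}) \cup T_j(u_g) .
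\end{equation}
This is a balanced set of size $(g + j/2^{j-1}) L$.  We call the patterns $u_1, \ldots, u_{g-1}$ \emph{full}.  All patterns of size $2$ are full.

Choose an even number of blocks, including all those of size $4$.  This is possible because $c$ is even when $r$ is even.  Let $\chi \colon \F_2^r \to \F_2$ be the sum of the first two coordinates of all the chosen blocks, and put
\[  \Phi = \{ x \in \Cell(\emptyset) \colon \chi(x) = 0 \} . \]
Then $\Phi$ is a linear code of size $L/2$.

\begin{lem}  \label{lem:delete}
For every $E \subseteq \Phi$, the set $S(g,j) \setminus E$ is isometric.  If $E \neq \emptyset$, it is not distance-regular.
\end{lem}

\begin{proof}
We verify \eqref{eqn:step}.  Let $x,y \in S(g,j) \setminus E$ have patterns $u,v$, with $\size{u} \geq \size{v}$.  Let $A$ be the set of coordinates where $x$ and $y$ differ, and assume $\size{A} \geq 4$.  A \emph{step} changes two coordinates of $A$, in either $x$ or $y$.  It always reduces the distance, and it stays in our set if the resulting pattern is full.

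If $u=v \neq \emptyset$, use the fact that $\Cell(u)$ and $T_j(u)$ are isometric.  Suppose $u=v=\emptyset$.  If $A$ meets two blocks, a step using both blocks reaches a pattern of size $2$.  Otherwise $A$ is a block of size $4$, with coordinates $1,2,3,4$, say.  The steps from $x$ that change $\{1,2\}$ and $\{1,3\}$ give different values of $\chi$, so one of them lands in $\Cell(\emptyset) \setminus \Phi$.

If $u \neq v$, there are three cases.
\begin{itemize}
\item  Suppose $\size{u} \geq 4$ and $\size{u \setminus v} \geq 2$.  A step from $x$ using two blocks of $u \setminus v$ reaches a smaller nonempty pattern, which is full.
\item  Suppose $u$ and $v$ are disjoint and of size $2$.  A step using one block of each reaches a pattern of size $2$.
\item  Otherwise, $u$ and $v$ differ in exactly two blocks, and either $\size{u} = \size{v} > 0$, or $\size{u}=2$ and $v=\emptyset$.  At least one of the two patterns is full.  The set $A$ meets only two blocks in an odd number of coordinates, so it has two coordinates in a single block.  That step preserves patterns; take it from the word whose pattern is full.
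\end{itemize}

In a cell with a full pattern, two words that differ on exactly one whole block of size $4$ have six common neighbors.  On the other hand, let $z \in E$, and take coordinates $i_1, \ldots, i_4$ in four different blocks.  Changing $z$ at $\{i_1,i_2\}$, and at $\{i_3,i_4\}$, gives two words of our set at distance $2$.  They have at most five common neighbors, because $z$ is missing.
\end{proof}

\begin{lem}  \label{lem:arrays}
Consider a list of one or two multiples of $8$, each at least $9r^3$, whose sum is at most $L/2 - 9r^3$.  Then $\Phi$ contains disjoint balanced subsets of these sizes.
\end{lem}

\begin{proof}
Put $p = \lfloor r/2 \rfloor \geq 17$.  Define an injective linear map $\psi \colon \F_2^p \times \F_2 \to \F_2^r$ as follows.  Given $(h,z)$, fill each block of size $4$ with $(h_i, h_i+z, h_{i+1}, h_{i+1}+z)$, and a block of size $3$ with $(h_i, h_i+z, z)$, using each coordinate of $h$ once.  Every block has even weight, and $\chi \circ \psi = 0$, so the image lies in $\Phi$.  If $\mathcal{H} \subseteq \F_2^p$ is an orthogonal array of strength $2$, then any two coordinates are independent and uniform on $\psi(\mathcal{H} \times \F_2)$.  That set is therefore balanced.  We use two choices of $\mathcal{H}$.

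First, take a linear code of size at most $2p$ whose generator matrix has distinct nonzero columns.  The result is a balanced linear code $K \subseteq \Phi$ with $8 \leq \size{K} \leq 2r$.

Second, let $\nu$ be the least number of the form $3^{2i+1}+1$ that exceeds $p$.  Then $\nu \leq 9p$ and $\nu \equiv 4 \bmod 8$, and there is a Hadamard matrix of order $\nu$ \cite{Paley}.  Normalize its first column, and choose $p$ of the other columns at random.  Two given rows agree on all the chosen columns with probability less than $2^{-p}$.  As $\binom{9p}{2} < 2^p$, some choice keeps the rows distinct.  Taking these rows as $\mathcal{H}$ gives a balanced set $W \subseteq \Phi$ with $\size{W} \equiv 8 \bmod 16$ and $\size{W} \leq 9r$.

Each number $e$ in the list is congruent to $t\size{W}$ modulo $\size{K}$, for some $0 \leq t < \size{K}/8 \leq r/4$.  In all, we need fewer than $r/2$ disjoint translates of $W$ in $\Phi$.  They can be chosen greedily: each translate rules out at most $\size{W}^2$ translation vectors, and $81r^3/2 < L/2$ by \eqref{eqn:Lbig}.  The cosets of $K$ that meet these translates contain at most $(r/2)(9r)(2r) = 9r^3$ words.  Each $e - t \size{W}$ is a nonnegative multiple of $\size{K}$, and there are enough other cosets of $K$ in $\Phi$ to supply these amounts.  Translates of balanced sets are balanced, so we are done.
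\end{proof}

\section{Root lattices and Johnson spectra}  \label{sec:roots}

Here we bound the number of vertices of a transmission-regular graph with the distance spectrum of a Johnson graph.  The passage from graph metrics to root lattices goes back to Terwilliger and Deza \cite{TD}, and it was applied to distance spectra by Koolen and Shpectorov \cite{KS}.  For standard facts about root lattices, see \cite[Chapter~4]{CS}.

Throughout this section, $n$ is sufficiently large, $2 \leq k \leq n/2$, and $(n-2k)^2 \neq n$.  Let $\sigma$ be as in \eqref{eqn:sigmaJ}, so that $\sigma \neq 1/4$ and $\sigma < 0.26$.  Put
\[  N = \binom{n}{k}, \quad p = \frac{k}{n}, \quad \tau = \sigma(n-1), \quad \beta = 2\pi e^{-2\ent(p)} \in [\pi/2, 2\pi] . \]
Let $\Gamma$ be a transmission-regular graph with the distance spectrum of $J(n,k)$, and let $D$ be its distance matrix.

The all-one vector is an eigenvector of $D$ with eigenvalue $\tau N$.  By Lemma~\ref{lem:spectrum}, the matrix with entries $\tau - D_{xy}$ is $\sigma N$ times an orthogonal projection of rank $n-1$ that annihilates the all-one vector.  Regarding it as a Gram matrix, we realize $\Gamma$ as a balanced spherical graph in $\R^{n-1}$ with variance $\sigma$.

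An \emph{edge vector} is a difference $a = x-x'$ of adjacent vertices.  It satisfies $\size{a}^2=2$ and
\begin{equation}  \label{eqn:edge}
\ip{a}{y} = d(x',y) - d(x,y) \in \{0, \pm 1\} , \qquad y \in \Gamma .
\end{equation}
Thus the edge vectors generate a root lattice, which has rank $n-1$ because $\Gamma$ is connected and balanced.  Write it as an orthogonal sum of irreducible lattices $\Lambda_1, \ldots, \Lambda_c$, of types $A$, $D$, and $E$, and of ranks $\nu_1, \ldots, \nu_c$.  Each edge vector lies in one summand.

Let $\Gamma_i$ be the projection of $\Gamma$ to the span of $\Lambda_i$.  By \eqref{eqn:edge}, it lies in one coset of $\Lambda_i$ in the dual lattice.  Reflection in an edge vector interchanges the ends of the edge, so all points of $\Gamma_i$ have the same squared length.  By balance, this squared length is $\tau_i = \sigma \nu_i$, and $\sum_i \tau_i = \tau$.

If $a_1, \ldots, a_l$ are the edge vectors along a shortest path, then $\size{a_j + \cdots + a_{j'}}^2 = 2(j'-j+1)$ for all $j \leq j'$.  It follows that the $a_j$ are pairwise orthogonal.  Hence \emph{any two points of $\Gamma_i$ differ by a sum of pairwise orthogonal edge vectors}.

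Define $\alpha_i = (e^{\nu_i \ent(p)} / \size{\Gamma_i})^2$.  As $N \leq \prod_i \size{\Gamma_i}$, the lower bound in \eqref{eqn:Stirling} yields
\begin{equation}  \label{eqn:product}
\prod_{i=1}^c \alpha_i < \beta \tau e^{1/(6\tau)} .
\end{equation}

\begin{lem}  \label{lem:types}
The summands have the following properties.
\begin{itemize}
\item  In type $A$, the set $\Gamma_i$ is contained in a copy of a Johnson graph $J(\nu_i+1,k_i)$ of variance $\sigma$.  Also, $\tau_i \geq 1-\sigma$ and $\alpha_i > \beta \tau_i$.
\item  In type $D$, the number $\tau_i$ is a positive integer, and $\alpha_i \geq e^{0.6 \tau_i}$.
\item  In type $E$, we have $\sigma \in \{2/9, 3/14\}$, $\tau_i < 2$, and $\alpha_i > 1.1$.
\end{itemize}
\end{lem}

\begin{proof}
In types $A$ and $D$, use the standard coordinates.  Each coordinate has mean zero and positive variance over $\Gamma$, so it takes both positive and negative values.

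\emph{Type $A$.}  Put $n_i = \nu_i+1$.  All coordinates of all points are congruent modulo $\Z$.  Orthogonal roots have disjoint supports, so each coordinate varies by at most $1$.  The coordinates therefore take the values $1-p_i$ and $-p_i$ for some $0<p_i<1$.  Negating if necessary, assume $p_i \leq 1/2$.  Then $\Gamma_i \subseteq J(n_i,k_i)$, where $k_i = p_i n_i$, and $\tau_i = k_i(n_i-k_i)/n_i$.  This gives the variance, as well as $\sigma \geq 1/n_i$ and $\tau_i \geq 1 - 1/n_i \geq 1-\sigma$.  Moreover,
\[  p_i(1-p_i) = \sigma(1-1/n_i) \leq \sigma(1-1/n) = p(1-p) , \]
so $\ent(p_i) \leq \ent(p)$.  The upper bound in \eqref{eqn:Stirling} now gives $\alpha_i > \beta \tau_i$.

\emph{Type $D$.}  Two orthogonal roots have equal or disjoint supports.  So a coordinate $y_j$ varies by at most $2$.  It can vary by $2$ only if $e_j+e_l$ and $e_j-e_l$ are both edge vectors for some $l$, in which case $\size{y_j} + \size{y_l} \leq 1$ on $\Gamma$, by \eqref{eqn:edge}.  If the coordinates were half-integers, they would all be $\pm 1/2$, contrary to $\sigma \neq 1/4$.  Hence they lie in $\{0,\pm1\}$, and every point has exactly $\tau_i$ nonzero coordinates.

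Form a graph $G$, not necessarily connected, on the $\nu_i$ coordinates by joining $j$ to $l$ when $e_j+e_l$ or $e_j-e_l$ is an edge vector.  For such a pair, \eqref{eqn:edge} shows that $y_j y_l$ cannot take both signs.  Its mean is zero, so it vanishes identically.  Thus the support of each point is an independent set in $G$.

This independent set is maximal.  Indeed, if $y_j=0$, choose $y'$ with $y'_j \neq 0$, and write $y-y'$ as a sum of orthogonal edge vectors.  Exactly one of them involves $j$.  If its support is $\{j,l\}$, then no other one involves $l$, so $y_l - y'_l = \pm 1$.  As $y'_l=0$, we get $y_l \neq 0$.

A graph on $\nu$ vertices has at most $(\nu/t)^t$ maximal independent sets of size $t$; cf.\ \cite{Bys}.  To see this for $t \geq 2$, fix a vertex of minimum degree $\delta$.  Each such set contains that vertex or one of its neighbors, and we delete the closed neighborhood of the vertex it contains.  By induction and the inequality of arithmetic and geometric means, the count is at most
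\[  (\delta+1) \bigl( (\nu-\delta-1)/(t-1) \bigr)^{t-1} \leq (\nu/t)^t . \]
Allowing for signs, $\size{\Gamma_i} \leq (2/\sigma)^{\tau_i}$.

Put $\sigma_0 = p(1-p) = \sigma(1-1/n)$, so that $\sigma_0 \geq 1/n$.  From $-\log x \geq 1-x$ we obtain
\[  \ent(p) + \sigma_0 \log \sigma_0 = -p^2 \log p - (1-p)^2 \log(1-p) \geq \sigma_0 . \]
Therefore, for large $n$,
\[  \frac{\log \alpha_i}{2 \tau_i} \geq \frac{\ent(p)}{\sigma} - \log \frac{2}{\sigma} \geq 1 - \log 2 - \frac{1 + \log n}{n} \geq 0.3 . \]

\emph{Type $E$.}  We have $0 < \tau_i < 0.26 \nu_i$ and $\sigma \neq 1/4$.  Inspection of the dual lattices leaves two possibilities: $E_6$, with $\tau_i=4/3$ and $\size{\Gamma_i} \leq 27$; and $E_7$, with $\tau_i=3/2$ and $\size{\Gamma_i} \leq 56$.  Then $\sigma$ is $2/9$ or $3/14$.  For large $n$ this forces $p > 0.3$, so $\ent(p) > 0.61$, and $\alpha_i > 1.1$ in both cases.
\end{proof}

\begin{prop}  \label{prop:oneSummand}
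There is only one summand, and it has type $A$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:types}, we always have $\alpha_i \geq \max\{1.1, \tau_i/8\}$.  If $\tau_i \geq 8$, then $\alpha_i \geq \beta \tau_i$, and even $\alpha_i \geq 2 \beta \tau_i$ in type $D$.  Order the summands so that $\tau_1$ is largest.

First suppose $\tau \geq \tau_0$, where $\tau_0$ is a sufficiently large absolute constant.  Then \eqref{eqn:product} gives $\prod_i \alpha_i < 1.05 \beta \tau$.  If $c=1$, this excludes type $D$, and type $E$ is excluded by $\tau \geq 2$.  Assume $c \geq 2$.  If $\tau_1 < 8$, then $\prod_i \alpha_i \geq 1.1^{\tau/8}$, which is too large.  If $\tau_1 \geq 8$, a contradiction will follow from
\[  \prod_{i \geq 2} \alpha_i \geq 1.05 \, \tau/\tau_1 . \]
When $\tau_1 \geq 0.96 \tau$, this holds because $\alpha_2 \geq 1.1$.  Otherwise, some $\tau_i$ with $i \geq 2$ is at least $0.04\tau/c$, and the left side is at least $1.1^{c-2} \cdot 0.04 \tau/(8c)$.  The right side is at most $1.05 c$.  As $1.1^c/c^2$ is bounded below by a positive constant, the inequality holds once $\tau_0$ is large.

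Now suppose $\tau < \tau_0$.  Then $k < 2 \tau_0$, so $\sigma$ and $\ent(p)$ tend to $0$ as $n$ grows.  This excludes type $E$.  Because $\gcd(n-k, n(n-1))$ divides $k(k-1)$, the reduced denominator of $\sigma$ is at least $n(n-1)/k^3 > n$.  Hence no $\sigma \nu_i$ is an integer, and type $D$ is excluded.  All summands have type $A$, with $\beta \tau_i \geq 4$.  If $c \geq 2$, then $\prod_i \alpha_i > \prod_i \beta \tau_i \geq 2 \beta \tau$.  As $\tau \geq 1$, this contradicts \eqref{eqn:product}.
\end{proof}

\section{Final arguments}

We now assemble the proofs of the two main theorems.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:irregular}} for Hamming graphs]
Put $n=q-3$ and $\ell = \lceil \log_2 q \rceil$, and set
\[  u = 6\ell+3, \quad \kappa = 7\ell+4, \quad h = 6\ell+2, \quad t = 19\ell+10, \quad a = 2ht . \]
The inequalities for $s$ in Proposition~\ref{prop:realize} have two consecutive integer solutions.  Choose the one for which
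\[  f = \tfrac12 (n - 1 - u - s - 7a) \]
is an integer.  As $s \leq ht$, we have $f \geq 0$ provided $q \geq 4 + u + 15ht$.  This last quantity equals $713827$ when $\ell=20$, and it is less than $2^{\ell-1}$ when $\ell \geq 21$.  So $f \geq 0$ for $q \geq 10^6$.  Put $r = 1+u+s+3a+f$, so that $r + 4a + f = n$.

Let $P \subset K_2 \times K_2$ be the isometric path with vertices $(+,+)$, $(+,-)$, $(-,+)$, and give these vertices the multiplicities $2q-2$, $1$, $1$.  Since $\size{M_r} \leq 2^{6\ell}$, Lemma~\ref{lem:unimodal} supplies a multiplicity function $\mu$ on $M_r$ with sum $2^u$.  Let $\eta$ be the product of the two multiplicity functions on $B = P \times M_r$.  Then $\size{B} < 2^h$ and $\eta \leq 2^\kappa$.

Apply Proposition~\ref{prop:realize}, and multiply the result by $Q_f$.  We obtain an isometric set
\[  V \subseteq Q_2 \times K_4^r \times Q_{4a+f} , \qquad \size{V} = 2q \cdot 2^u \cdot 2^{s+3a+f} = q \, 2^r , \]
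that is uniform in its last $n$ coordinates.  Let $\Gamma$ be its preimage in $Q_2 \times \CP(q)^n$.  By Lemma~\ref{lem:blowup}, $\Gamma$ is a spherical graph, with
\[  N = q \, 2^r (q/2)^r q^{4a+f} = q^{q-2}, \quad m = 2+qn = (q-2)(q-1), \quad R^2 = q-2 . \]

It remains to check \eqref{eqn:moments} with $\sigma = 1/q$.  Here $\lambda = (q-1)/\sqrt{q(q-2)}$.  The first two coordinates $x_1, x_2$ take the values $\pm 1/\sqrt2$, and the three sign patterns of $P$ occur in proportions $1-1/q$, $1/(2q)$, $1/(2q)$.  The averages of $x_i$, $x_i^2$, and $x_1x_2$ are therefore
\[  \frac{q-1}{q\sqrt{2}}, \qquad \frac12, \qquad \frac{q-2}{2q} , \]
respectively.  All other moments are given by Lemma~\ref{lem:blowup}.  Thus \eqref{eqn:moments} holds with
\[  w = \sqrt{\frac{q-2}{2q}} \; (1,1,0,\ldots,0) . \]

The graphs $\Gamma$ and $H(q-2,q)$ have the same $N$, $m$, and $\sigma$, so Lemma~\ref{lem:spectrum} shows that they have the same distance spectrum.  The same lemma shows that $\Gamma$ has two different transmissions, namely $q^{q-3}(q^2-3q+1)$ and $q^{q-3}(q^2-2q)$.
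\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:irregular}} for $J(49,21)$]
Use Section~\ref{sec:halved} with $r=47$, $c=12$, and $L=2^{35}$.  Put
\[  N = \binom{49}{21} = 39\,049\,918\,716\,424 . \]
The sets \eqref{eqn:Sgj} satisfy $S(162,4) \subset S(974,6)$, and their sizes are
\begin{align*}
(162 + \tfrac12) L &= N/7 + 4\,897\,668\,168 , \\
(974 + \tfrac{3}{16}) L &= 6N/7 + 1\,468\,721\,584 .
\end{align*}
Lemma~\ref{lem:arrays} gives disjoint balanced sets $E, E' \subseteq \Phi$ of sizes $1\,468\,721\,584$ and $3\,428\,946\,584$.  Define
\[  F_+ = S(974,6) \setminus E, \qquad F_- = S(162,4) \setminus (E \cup E') . \]
These sets are balanced, of sizes $6N/7$ and $N/7$, and they are isometric by Lemma~\ref{lem:delete}.  Because $F_- \subset F_+$, the set
\[  \Gamma = (\{+\} \times F_+) \cup (\{-\} \times F_-) \]
is isometric in $K_2 \times \hc_{47}$.  It has $N$ vertices, with $m=48$ and $R^2 = 49/4$.

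The first coordinate has mean $5/(7\sqrt2)$ and mean square $1/2$.  Hence \eqref{eqn:moments} holds with $\sigma=1/4$, $\lambda = 5\sqrt{2}/7$, and $w = (1/2,0,\ldots,0)$.  By Lemma~\ref{lem:spectrum}, $\Gamma$ has the distance spectrum of $J(49,21)$, and its transmissions are $N(49/4 \pm 5/14)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Johnson}}]
For (a), put $r=n-1$ and $N = \binom{n}{k}$.  As $n$ is a square, $r$ satisfies the assumptions of Section~\ref{sec:halved}.  Apply \eqref{eqn:Stirling} with $\tau = r/4$.  The standard bounds $4p(1-p) \log 2 \leq \ent(p) \leq \log 2$, together with $4p(1-p) = 1-1/n$, give
\[  \frac{2^r}{\sqrt{2r}} < N < \frac{2^{r+1}}{7} . \]
Since $c \geq 9$, it follows that
\[  N/L > 2^c/\sqrt{8c} > 2 + \tbinom{c}{2} , \qquad N + L/16 < 2^{r-1} . \]

Consider the numbers $(g + j/2^{j-1})L$ with $g \in \Z$ and $2 \leq j \leq 5$.  The fractions that occur are $1$, $3/4$, $1/2$, and $5/16$, so consecutive numbers differ by at most $5L/16$.  Choose the least one that is at least $N+L/16$.  The bounds above give $1 + \binom{c}{2} \leq g < 2^{c-1}$, so $S(g,j)$ is defined.  The excess $e = \size{S(g,j)} - N$ is a multiple of $8$ with $L/16 \leq e \leq 3L/8$.

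By \eqref{eqn:Lbig} and Lemma~\ref{lem:arrays}, there is a balanced set $E \subseteq \Phi$ of size $e$.  By Lemma~\ref{lem:delete}, $S(g,j) \setminus E$ is a spherical graph that is not distance-regular.  It has $N$ vertices, and it is balanced in $\R^{n-1}$ with variance $1/4$, as is $J(n,k)$.  Lemma~\ref{lem:spectrum} completes the proof of (a).

For (b), let $\Gamma$ be as in Section~\ref{sec:roots}.  Proposition~\ref{prop:oneSummand} and Lemma~\ref{lem:types} show that $\Gamma$ is contained in a copy of $J(n,k_1)$, where $k_1 \leq n/2$ and $k_1(n-k_1) = k(n-k)$.  Thus $k_1=k$.  As $\Gamma$ has $\binom{n}{k}$ vertices, it is all of $J(n,k)$.
\end{proof}

\section{Examples}

We first examine the hypotheses of Theorem~\ref{thm:Johnson}(a).

\begin{ex}
The smallest case is $J(36,15)$, which has $5\,567\,902\,560$ vertices and diameter $15$.  Its mate is an isometric subgraph of $\hc_{35}$.  The next case is $J(49,21)$.  It has mates of both kinds: a transmission-regular one in $\hc_{48}$, and one in $K_2 \times \hc_{47}$ that is not transmission-regular.
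\end{ex}

\begin{ex}  \label{ex:sparse}
Let $n=m^2$ and $k = \binom{m}{2}$, with $m \geq 3$.  Then
\[  \binom{n}{k} = 4 \binom{a+b}{a} , \qquad a = \binom{m}{2} - 1 , \quad b = \binom{m+1}{2} - 1 . \]
If $a$ and $b$ have the same number of binary digits, then adding them produces a carry, and $\binom{a+b}{a}$ is even by Kummer's theorem.  So $8$ divides $\binom{n}{k}$ unless the interval $(a,b]$ contains a power of $2$.  These intervals are disjoint for different values of $m$.  The divisibility condition therefore fails for at most $1 + 2\log_2 x$ integers $m$ with $3 \leq m \leq x$.
\end{ex}

\begin{rem}
Our results leave several cases undecided: the values $m<6$, any larger $m$ for which the divisibility condition fails, and the values $n<n_0$ in Theorem~\ref{thm:Johnson}(b).  That theorem also says nothing about mates that are not transmission-regular.
\end{rem}

The moments used for $H(q-2,q)$ make sense for every even $q \geq 6$.  Divisibility by $4$ was needed only to divide the axes of $\CP(q)$ into four equal classes.  This suggests the following conjecture.

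\begin{conj}
For every sufficiently large even $q$, the Hamming graph $H(q-2,q)$ has a mate that is not transmission-regular.
\end{conj}

\end{document}
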